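# A Normal Form for Darboux Integrable Equations of High Order

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the analytic hyperbolic equations $F(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0$ that are Darboux integrable at orders $m$ and $l$ with $m+l\geq 19$. The function $F$ may be fully nonlinear. Each such equation is a symmetry quotient of a product of two explicit underdetermined systems of ordinary differential equations. If $m,l\geq 7$, both systems consist of one arbitrary function and at most five quadratures of quadratic expressions in its derivatives, and the equation comes from a linear equation integrable by Laplace's method. The bound 19 is sharp, because of an exception with group $G_2\times SL_2$. With no restriction on the orders, we prove that the simple Lie algebras occurring in Vessiot algebras of such equations are exactly $A_1,A_2,B_2,G_2$. The main step is a normal form for rank two distributions on $N$-manifolds having a symmetry algebra of finite dimension at least $\max(18,2N-7)$.

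*2020 MSC*: **58A30, 35L70, 37K10**

*keywords*: Darboux integrability, Vessiot algebra, Goursat normal form, rank two distribution, partial prolongation

## 1. *Introduction.*

Darboux's method [6] reduces a hyperbolic equation
$$F(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0\tag{1.1}$$
to ordinary differential equations whenever each of its characteristic systems has two independent first integrals on some prolongation. Determining the equations to which it applies is a classical problem [9]. The integrals may first appear at arbitrarily high orders $m$ and $l$, so no computation at a fixed order can solve it.

Classification has so far concentrated on the equations $u_{xy}=f(x,y,u,u_x,u_y)$. Goursat [9] and Vessiot [17] treated integrals of order two. Zhiber and Sokolov [19] gave a list for higher orders, to which examples are still being added [11,13]. For (1.1) in general, Darboux integrability is equivalent to termination of the generalised Laplace sequences [10]. Anderson, Fels and Vassiliou [1] proved that a Darboux integrable system is the quotient of a product of two Pfaffian systems by a Lie algebra, its *Vessiot algebra*, and Ashley [3] gave conditions for such a quotient to be a scalar equation. When the two factors are contact systems, which can be decided by the generalised Goursat normal form [16], the general solution is explicit. These results leave open which algebras and which factors occur.

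In this paper we answer that question for $m+l\geq 19$ (Theorem 4.1). The Vessiot algebra then has a nilpotent ideal of step at most two and codimension at most four, and both factors can be written down. This fails for $m+l=18$. At all orders we determine the possible simple constituents of the Vessiot algebra. For $m+l\leq 18$ the problem reduces to one about Lie algebras of dimension at most 17, and we do not list those equations.

The proof rests on a result of independent interest (Theorem 4.2). Doubrov and Zelenko [7] showed that a rank two distribution of maximal class in dimension $N\geq 6$ has at most $2N-1$ symmetries, with equality only for $z'=(\varphi^{(N-3)})^2$; see also [2]. We give a normal form for all bracket generating rank two distributions with a symmetry algebra of finite dimension $n\geq\max(18,2N-7)$.

## 2. *Preliminaries*

*2.1. Conventions.* All objects are holomorphic. Real analytic equations are covered by complexification. All statements are local and hold near generic points, so we shrink domains freely to make ranks constant. For a sub-bundle $\mathcal V$ of a tangent bundle, $\mathcal V^{(j)}$ is the $j^{th}$ derived bundle, $\mathcal V^\infty$ is the last one, and $\operatorname{Char}\mathcal V$ is the Cauchy bundle. Braces denote the bundle spanned by a list of vector fields.

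We use the standard structure theory of finite dimensional Lie algebras. In particular, the nilradical of $\mathfrak g$ consists of the ad-nilpotent elements of the radical, contains $[\mathfrak g,\operatorname{rad}\mathfrak g]$, and is stable under derivations. A finite dimensional Lie algebra of vector fields on a curve embeds in $\mathfrak{sl}_2$.

*2.2. Monge structures.*

**Definition 2.1.** A *Monge structure* is a manifold $M$ with a rank two bundle $\mathcal D$ such that $\mathcal D^\infty=TM$. A finite dimensional Lie algebra $\mathfrak g$ *acts* on it if $\mathfrak g$ is faithfully represented by vector fields preserving $\mathcal D$. The *cohomogeneity* is the dimension of the local orbit space $M/\mathfrak g$.

The Cartan prolongation $\mathbb P\mathcal D$ is a Monge structure of dimension one higher, on which $\mathfrak g$ also acts. Conversely, suppose $\mathcal D^{(1)}$ is not integrable and has a Cauchy line field $\mathcal L\subset\mathcal D$. Then $\mathcal L$ is unique, and $M$ is locally the prolongation of $(M/\mathcal L,\mathcal D^{(1)}/\mathcal L)$.

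**Lemma 2.1.** *If $\mathfrak g$ acts with cohomogeneity at least two, then it acts freely, and $\mathcal D$ projects isomorphically onto a Monge structure on $M/\mathfrak g$.*

*Proof.* The image of $\mathcal D$ on $M/\mathfrak g$ is bracket generating, so it has rank two. Lifting a frame gives a $\mathfrak g$-invariant frame of $\mathcal D$. A vector field that commutes with this frame and vanishes at one point vanishes identically. ∎

We shall also use the following observation. Let $\xi_q\in\mathfrak g$ depend on $q\in M$ and vanish at $q$. Differentiating $\xi_q(q)=0$ along $X\in\mathcal D$ gives
$$(X\xi)_q(q)=-[X,\xi_q](q)\in\mathcal D_q.\tag{2.1}$$

*2.3. Hyperbolic pairs.* A *hyperbolic pair* consists of rank two bundles $\mathcal V_1,\mathcal V_2$ such that $\mathcal V=\mathcal V_1\oplus\mathcal V_2$ contains $[\mathcal V_1,\mathcal V_2]$ and $\mathcal V^{(1)}$ has rank six. The pair is determined by $\mathcal V$, since $\mathbb P\mathcal V_1\cup\mathbb P\mathcal V_2$ is the singular variety of $\mathcal V$ in the sense of [16].

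Equation (1.1) defines a 7-manifold $R\subset J^2(\mathbb C^2,\mathbb C)$. It is hyperbolic, meaning that its characteristics are distinct, exactly when the restricted contact distribution is the sum of a hyperbolic pair [4,14]. We identify contact equivalent equations. The next lemma goes back to Vessiot; see [14].

**Lemma 2.2.** *A hyperbolic pair on a 7-manifold comes from an equation (1.1) if and only if $\mathcal V_j^{(2)}\not\subset\mathcal V^{(1)}$ for $j=1,2$.*

*Proof.* The structure tensor of $\mathcal V^{(1)}$ is a skew form for which $\mathcal V$ is isotropic. By the Jacobi identity, $\mathcal V_1$ is orthogonal to $\mathcal V_2^{(1)}$, and $\mathcal V_2$ to $\mathcal V_1^{(1)}$.

If the condition fails for $j$, then $\mathcal V_j\subset\operatorname{Char}\mathcal V^{(1)}$. For an equation this is impossible, because $\operatorname{Char}\mathcal V^{(1)}$ is integrable of rank two.

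If the condition holds, then $\mathcal C=\operatorname{Char}\mathcal V^{(1)}$ has rank two and lies in $\mathcal V$. Its leaf space is a contact 5-manifold. The map $q\mapsto\mathcal V_q/\mathcal C_q$ into the bundle $J^2$ of Lagrangian planes is an immersion, since $\operatorname{Char}\mathcal V=0$. Its image is the required equation. ∎

The *partial prolongation* of a pair along $\mathcal V_1$ is defined on $\mathbb P\mathcal V_1$. If $\mathcal V_1=\{X_1,X_2\}$ and $\mathcal V_2=\{Y_1,Y_2\}$, it is
$$\mathcal V_1^+=\{X_1+\lambda X_2,\ \partial_\lambda\},\qquad \mathcal V_2^+=\{Y_1+c_1\partial_\lambda,\ Y_2+c_2\partial_\lambda\},$$
where $c_1,c_2$ are the unique functions making this a hyperbolic pair. Note that $\partial_\lambda$ is a Cauchy vector of $(\mathcal V_1^+)^{(1)}$.

Prolonging once in each direction, in either order, gives the bundle $\mathbb P\mathcal V_1\times\mathbb P\mathcal V_2$ of integral planes, which is the ordinary prolongation. Let $R_{a,b}$ be obtained from $R$ by $a-2$ prolongations along $\mathcal V_1$ and $b-2$ along $\mathcal V_2$. Then $R_{k,k}=R_{k,2}\times_R R_{2,k}$ is locally the prolongation of $R$ in $J^k$.

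**Definition 2.2.** The equation is *Darboux integrable* if each of $\mathcal V_1,\mathcal V_2$ has two independent first integrals on some $R_{k,k}$. Its *order* $m$ is the least $k\geq2$ for which $\mathcal V_2$ has two, except that we put $m=1$ if $\mathcal V_2$ has three on $R$ itself. The order $l$ is defined in the same way from $\mathcal V_1$.

*2.4. The graded isotropy algebra.* Let $\mathfrak g$ act on $(M,\mathcal D)$ with cohomogeneity at most one, and let $i$ be the dimension of the generic isotropy algebra $\mathfrak h$. We define a field $K$, a Lie algebra $L$, and $K$-subspaces $L^0\subset L^{-1}\subset L$.

* If $\mathfrak g$ is transitive, fix $p\in M$. Put $K=\mathbb C$, $L=\mathfrak g$, $L^0=\mathfrak h$ and $L^{-1}=\{\xi:\xi(p)\in\mathcal D\}$.
* In cohomogeneity one, choose an invariant $x$ and an integral curve $\sigma(x)$ of $\mathcal D$. Let $\mathfrak h(x)$ be the isotropy algebra at $\sigma(x)$ and put $\mathfrak d(x)=\{\xi:\xi(\sigma(x))\in\mathcal D\}$. Since $\mathfrak h(x)$ normalises $\mathfrak d(x)$ and has codimension one in it, $\mathfrak d(x)$ is a subalgebra. Let $K$ be the field of meromorphic germs in $x$, let $\partial=d/dx$, and put $L=K\partial\ltimes(K\otimes\mathfrak g)$. Let $L^0$ consist of the sections of $\mathfrak h(x)$, and let $L^{-1}$ be spanned by $\partial$ and the sections of $\mathfrak d(x)$.

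In both cases $\dim_K L^{-1}/L^0=2$ and $[L^0,L^{-1}]\subset L^{-1}$, by (2.1) in the second case. A $\partial$-stable subspace of $K\otimes\mathfrak g$ is spanned by constant vectors. Hence, in both cases, $L^{-1}$ generates $L$ because $\mathcal D$ is bracket generating, and $L^0$ contains no non-zero ideal of $L$ because the action is faithful.

Following Weisfeiler [18] and Tanaka [15], put
$$L^{-j-1}=L^{-j}+[L^{-1},L^{-j}]\quad(j\geq1),\qquad L^{j+1}=\{\xi\in L^j:[\xi,L^{-1}]\subset L^j\}\quad(j\geq0).$$
The associated graded algebra $\mathfrak a=\bigoplus\mathfrak a_j$ is a finite dimensional Lie algebra over $K$, since differentiating a coefficient only produces terms of higher degree. Its negative part is generated by $\mathfrak a_{-1}$. It is *transitive*: no non-zero element of $\mathfrak a_j$, $j\geq0$, commutes with $\mathfrak a_{-1}$.

Thus $\mathfrak a_0\subset\mathfrak{gl}(\mathfrak a_{-1})$, and each $\mathfrak a_j$ is a subquotient of a tensor space over $\mathfrak a_{-1}$. Consequently an element of $L^0$ that is nilpotent on $\mathfrak a_{-1}$ is ad-nilpotent. In particular, $L^1$ is an ideal of $L^0$ consisting of ad-nilpotent elements, and its codimension is at most four.

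**Lemma 2.3.** *Suppose that $i\geq4$ and $\mathfrak a_0$ contains no non-zero scalar, or that $\mathfrak a_0$ is spanned by a non-zero nilpotent. Then there are a basis $e,a$ of $\mathfrak a_{-1}$ and elements $\nu_j\in\mathfrak a_j$, $0\leq j<d$, with $d\geq1$, such that*
$$[e,\nu_0]=a,\qquad [e,\nu_j]=\nu_{j-1}\ \ (j\geq1),\qquad [a,\nu_j]=0.$$
*A basis of $\mathfrak a_{\geq0}$ consists of the $\nu_j$ together with one of the following:*

1. *nothing;*
2. *an element $t\in\mathfrak a_0$;*
3. *elements $t\in\mathfrak a_0$ and $f\in\mathfrak a_1$ with $[f,e]\equiv t \bmod \nu_0$.*

*Here $[t,e]\equiv\alpha e\bmod a$ and $[t,a]=\beta a$ with $\alpha\neq\beta$. In case 3, $\alpha\neq0$.*

*Proof.* Let $\mathfrak r$ be the nilradical of $\mathfrak a$. It is graded, and $\mathfrak q=\mathfrak a/\mathfrak r$ is reductive. Homogeneous elements of non-zero degree are ad-nilpotent, so the centre of $\mathfrak q$ has degree zero. The grading of $\mathfrak q$ is therefore given by an element of $\mathfrak q_0$, and $\dim\mathfrak q_j=\dim\mathfrak q_{-j}$.

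If $\dim\mathfrak q_{-1}=2$, this element lifts to a non-zero scalar in $\mathfrak a_0$. Hence $\dim\mathfrak q_{-1}\leq1$, and $\mathfrak q_j=0$ for $|j|\geq2$. If $\mathfrak q_{-1}\neq0$, then $\mathfrak a_0$ preserves the line $\mathfrak r_{-1}$ and has dimension at most two. In all cases $\dim\mathfrak q_{\geq0}\leq3$.

Under the first hypothesis, it follows that $\mathfrak r_{\geq0}\neq0$, and so $\mathfrak r_0\neq0$ by transitivity. Under the second, the grading of $\mathfrak q$ is trivial, $\mathfrak a$ is solvable, and $\mathfrak r_0=\mathfrak a_0$. In either case $\mathfrak r_0$ is spanned by a nilpotent $\nu_0$. Choose $e$ with $a=[e,\nu_0]\neq0$. Then $a\in\mathfrak r$, and $\mathfrak a_0$ is triangular of dimension at most two.

Let $I$ be the ideal generated by $a$. Suppose $[\mathfrak r_j,a]\neq0$ for some $j\geq1$. By transitivity, repeated brackets with $\mathfrak a_{-1}$ show that the ideal $[\mathfrak r,I]$ contains $\nu_0$, and hence $a$. Then $I=[\mathfrak r,I]$, contradicting the nilpotency of $\mathfrak r$.

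So $a$ commutes with $\mathfrak r_{\geq0}$, and $\operatorname{ad}e$ is injective there. This gives the $\nu_j$. The three cases correspond to $\dim\mathfrak q_{\geq0}=0,1,2$, and in the last case $\mathfrak q\cong\mathfrak{sl}_2$. ∎

## 3. *Quotients and quadratic systems.*

In this section we express Darboux integrability in terms of Monge structures and introduce our normal forms. The first proposition is the scalar case of the quotient theorem of [1], with an exact dimension count. Compare [3], and see [8,17] for the use of commuting frames. We include a proof because we need the statement without auxiliary transversality hypotheses.

**Proposition 3.1.** *Let $\mathfrak g$ act on Monge structures $(M_1,\mathcal D_1)$ and $(M_2,\mathcal D_2)$, where*
$$\dim M_1=l+3,\qquad \dim M_2=m+3,\qquad \dim\mathfrak g=m+l-1,\qquad m,l\geq1.\tag{3.1}$$
*Then the diagonal action is generically free, and $(M_1\times M_2)/\mathfrak g$ is a hyperbolic equation, Darboux integrable of orders $m,l$. Every Darboux integrable hyperbolic equation arises in this way, and it determines $\mathfrak g,M_1,M_2$.*

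We call $\mathfrak g$ the *Vessiot algebra* and $M_1,M_2$ the *factors* of the equation.

*Proof. Step 1: the quotient is an equation.* Let $\Gamma$ be the tangent bundle of the diagonal orbits. It has corank at least seven. We claim that
$$\mathcal D_1^{(j+1)}\not\subset S_j:=\Gamma+\mathcal D_1^{(j)}+\mathcal D_2^{(1)},\qquad j=0,1.\tag{3.2}$$
Otherwise $[\mathcal D_1,S_j]\subset S_j$, so $TM_1\subset S_j$. As $\mathcal D_1^{(j)}\neq TM_1$, at a generic point of $M_2$ some non-zero element of $\mathfrak g$ takes its value in $\mathcal D_2^{(1)}$. If $\dim M_2/\mathfrak g\geq3$ this contradicts Lemma 2.1, since the action is then free and $\mathcal D_2^{(1)}$ projects with rank three. So $\dim M_2/\mathfrak g\leq2$, and $\mathcal D_2$ projects onto the tangent bundle of $M_2/\mathfrak g$. Then $S_j$ is the whole tangent bundle, although $S_j/\Gamma$ has rank at most six. This proves (3.2).

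A non-zero section of $\mathcal D_1\cap(\Gamma+\mathcal D_2^{(1)})$ would give $\mathcal D_1^{(1)}\subset S_0$ on bracketing with $\mathcal D_1$. Hence (3.2) and its mirror image show that the sum $\Gamma+\mathcal D_1^{(1)}+\mathcal D_2^{(1)}$ is direct.

By (2.1) and $\Gamma\cap\mathcal D_1=0$, the isotropy algebra of $(p_1,p_2)$ is constant along $\mathcal D_1$. It therefore acts trivially on $M_1$, and is zero. The quotient is thus a 7-manifold with a hyperbolic pair. By (3.2) and Lemma 2.2 it is an equation $R$.

*Step 2: the orders.* Partial prolongation of $R$ corresponds to Cartan prolongation of a factor. So the first integrals of $\mathcal V_2$ on $R_{k,k}$ are the invariants of $\mathfrak g$ on the $(k-2)$-fold prolongation of $M_1$. Their number is at least
$$(l+k+1)-\dim\mathfrak g=k-m+2.$$
By Lemma 2.1, equality holds whenever that number is at least two. The order is therefore $m$, and likewise for $l$.

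*Step 3: a prolongation is a quotient.* Let $R$ be Darboux integrable, and take $P=R_{k,k}$ on which the integrals exist. The bundle $\mathcal V+\mathcal V_2^\infty$ descends to a bracket generating bundle on the leaf space of $\mathcal V_2^\infty$, which must have rank two. So $\mathcal V_2$ has two first integrals whose differentials are independent on $\mathcal V_1$. Let $X_1,X_2$ be the dual frame of $\mathcal V_1$, and construct a frame $Y_1,Y_2$ of $\mathcal V_2$ in the same way. Each $[X_r,Y_s]$ lies in $\mathcal V$ and annihilates all four integrals, so it vanishes.

Let $\mathcal A,\mathcal B$ be the commuting Lie algebras generated by the $X_r$ and by the $Y_s$. Let $P_1,P_2$ be their leaves through a generic point $p$, with the Monge structures induced by $\mathcal V_1,\mathcal V_2$.

By Nagano's theorem [12], a Lie algebra of analytic vector fields has an integral manifold through every point. Apply this at $(p,p,p)$ to the fields $(A,B,A+B)$ on $P_1\times P_2\times P$. The integral manifold is the graph of a map $\Sigma:P_1\times P_2\to P$ carrying $(A,B)$ to $A+B$. It is a submersion because $\mathcal V$ is bracket generating.

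A vector of $\ker\Sigma_*$ at $(p,p)$ has the form $(B(p),-A(p))$ with $A(p)=B(p)$. The flows of $\mathcal A$ preserve $B$ and $P_1$, so $B$ is tangent to $P_1$. Similarly $A$ is tangent to $P_2$. The field $(B|_{P_1},-A|_{P_2})$ commutes with the transitive algebra $\mathcal A\oplus\mathcal B$, so it is an invariant section of $\ker\Sigma_*$. These invariant sections form a Lie algebra $\mathfrak g$ acting freely on each $P_j$, and $P=(P_1\times P_2)/\mathfrak g$.

*Step 4: descent.* Since $\mathfrak g$ is free on $P_2$, the map $\Sigma_*$ is injective on $TP_1$. If $k>2$, the Cauchy vector $\partial_\lambda$ of subsection 2.3 therefore lifts to the Cauchy line of the derived bundle on $P_1$. That derived bundle is not integrable, by Lemma 2.2. So $P_1$ is the prolongation of a Monge structure $P_1'$, and $R_{k-1,k}=(P_1'\times P_2)/\mathfrak g$.

Repeating this with $P_2$ fixed gives $R_{2,k}=(M_1\times P_2)/\mathfrak g$. Symmetrically, $R_{k,2}=(P_1\times M_2)/\mathfrak g$. Since $P=R_{k,2}\times_RR_{2,k}$, it follows that $R=(M_1\times M_2)/\mathfrak g$, with $\dim M_1+\dim M_2=\dim\mathfrak g+7$. Lemma 2.2 gives $\dim M_j\geq4$, and Step 2 gives (3.1).

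Finally, prolong any presentation of $R$ until both cohomogeneities are at least two. Its factors are then leaves of the $\mathcal V_j^\infty$, and its quotient map is $\Sigma$. This gives uniqueness. ∎

We now introduce the normal forms. Let $\mathfrak m$ be a nilpotent Lie algebra with simply connected group $G$. Put $W=\mathfrak m/[\mathfrak m,\mathfrak m]$ and $w=\dim W$. Let $v(x)$ be a curve whose values generate $\mathfrak m$, so that $v,v',\dots,v^{(w-1)}$ project to a basis of $W$. Suppose that $v,\dots,v^{(\kappa-1)}$ commute, where $1\leq\kappa<w$. Regard them as left invariant vector fields. The bundle $\{\partial_x,v,\dots,v^{(\kappa-1)}\}$ on $\mathbb C\times G$ then has $v,\dots,v^{(\kappa-2)}$ as Cauchy vectors.

**Definition 3.1.** The quotient by these Cauchy vectors is denoted $M(\mathfrak m,v,\kappa)$. It is a Monge structure of dimension $\dim\mathfrak m-\kappa+2$, on which $\mathfrak m$ acts by left translation. We call it a *quadratic system* if $[\mathfrak m,[\mathfrak m,\mathfrak m]]=0$.

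**Proposition 3.2.** *Put $s=w-\kappa$ and $c=\dim[\mathfrak m,\mathfrak m]$. A quadratic system has coordinates $x,\varphi_0,\dots,\varphi_s$ and $z\in\mathbb C^c$ in which*
$$\mathcal D=\Big\{\partial_x+\sum_{r=0}^{s-1}\varphi_{r+1}\partial_{\varphi_r}+Q(x,\varphi_0,\dots,\varphi_s)\cdot\partial_z,\ \ \partial_{\varphi_s}\Big\},\tag{3.3}$$
*where $Q$ is a polynomial of degree at most two in the $\varphi_r$. Every symmetry normalising $\mathfrak m$ covers a field $A(x)\partial_x+(B(x)\varphi_0+C(x))\partial_{\varphi_0}$.*

For $c=0$, (3.3) is the Goursat normal form on $J^s(\mathbb C,\mathbb C)$.

*Proof.* Let $v^*(x)\in W^*$ be non-zero and annihilate $v,\dots,v^{(w-2)}$. For $g\in G$ with image $\bar g\in W$, put $\varphi_r=\langle v^{*(r)},\bar g\rangle$. Then $\partial_x\varphi_r=\varphi_{r+1}$. Also $v^{(j)}\varphi_r$ vanishes for $r+j<w-1$ and is non-zero for $r+j=w-1$.

Let $Z=[\mathfrak m,\mathfrak m]$, and let $\mathfrak d(x)$ be the span of $v,\dots,v^{(\kappa-1)}$. Write $g=\exp(\gamma+z)\exp\delta$, with $z\in Z$, $\delta\in\mathfrak d(x)$, and $\gamma$ in a fixed complement of $Z+\mathfrak d(x)$. The function $z$ is annihilated by $\mathfrak d(x)$. Since $\log g=\gamma+z+\delta+\frac12[\gamma,\delta]$, the derivative $\partial_xz$ is a polynomial of degree at most two in $\bar g$. It is annihilated by $v,\dots,v^{(\kappa-2)}$, so it depends only on $x,\varphi_0,\dots,\varphi_s$. This proves (3.3).

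A symmetry normalising $\mathfrak m$ descends to $M/Z=J^s(\mathbb C,\mathbb C)$ and preserves the foliation by the level sets of $x$. It is therefore a prolonged fibre preserving point field. It normalises the image of $\mathfrak m$, which consists of fields $C(x)\partial_{\varphi_0}$, so it is affine in $\varphi_0$. ∎

**Proposition 3.3.** *If a nilpotent algebra $\mathfrak m$ acts with cohomogeneity one on a Monge structure $M$ of dimension $N\geq3$, then $M=M(\mathfrak m,v,\kappa)$ for some $v$, with $\kappa=\dim\mathfrak m-N+2$.*

*Proof.* In the notation of 2.4, $\dim\mathfrak d(x)=\kappa$. If $\kappa=1$, let $v$ span $\mathfrak d(x)$. Otherwise $\mathfrak a_0$ is spanned by a nilpotent, and we let $v$ represent the top element $\nu_{d-1}$ of Lemma 2.3. In either case $v,\dots,v^{(\kappa-2)}$ is a basis of $\mathfrak h(x)$, and $v^{(\kappa-1)}$ completes it to a basis of $\mathfrak d(x)$. The values of $v$ generate $\mathfrak m$ because $L^{-1}$ generates $L$.

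A proper subalgebra of $\mathfrak m$ cannot project onto $W$, so $\kappa<w$. Hence $\mathfrak d(x)$ injects into $W$ and is abelian. The map $(x,g)\mapsto g\cdot\sigma(x)$ induces the equivalence. ∎

## 4. *Classification of Darboux integrable equations.*

We can now state the main result.

**Theorem 4.1.** [Normal Form]. *Let a hyperbolic equation (1.1) be Darboux integrable of orders $m\geq l$, with Vessiot algebra $\mathfrak g$ and factors $M_1,M_2$ as in (3.1).*

[i] *Every simple quotient of $\mathfrak g$ has type $A_1,A_2,B_2$ or $G_2$. Each of these four is the Vessiot algebra of some equation.*

[ii] *If $m+l\geq19$, then $\mathfrak g$ has a nilpotent ideal $\mathfrak m$ of step at most two and codimension $\varepsilon\leq4$, with $c=\dim[\mathfrak m,\mathfrak m]\leq5$, such that one of the following holds.*

* (A) *The factors are quadratic systems $M(\mathfrak m,v,\kappa)$ and $M(\mathfrak m,\tilde v,\tilde\kappa)$, with $\kappa+\tilde\kappa=\dim\mathfrak m-\varepsilon-3$.*
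* (B) *We have $l\leq6$, $\mathfrak m$ is abelian, and $M_1=M(\mathfrak m,v,\kappa)=J^{l+1}(\mathbb C,\mathbb C)$. The factor $M_2=S\times\mathfrak m$ is the system of quadratures $d\zeta=\theta$ over a Monge structure $S$ of dimension $4+\varepsilon-l$, where $\theta$ is an $\mathfrak m$-valued 1-form on $S$.*

*Conversely, given factors of type* (A) *or* (B), *of dimension at least four, to which the action of $\mathfrak m$ extends as an action of $\mathfrak g$, the quotient $(M_1\times M_2)/\mathfrak g$ is a Darboux integrable hyperbolic equation.*

[iii] *The constants 19 and 5 are best possible.*Since $m\geq l$, (3.1) gives $\dim\mathfrak g\geq2\dim M_1-7$. We shall deduce Theorem 4.1 from the following statement about a single distribution.

**Theorem 4.2.** *Let an $n$-dimensional Lie algebra $\mathfrak g$ act on a Monge structure $M$ of dimension $N\geq3$, with $n\geq2N-7$. Then every simple quotient of $\mathfrak g$ has rank at most two. If $n\geq18$, then $M$ is a quadratic system $M(\mathfrak m,v,\kappa)$, where $\mathfrak m$ is an ideal of $\mathfrak g$ of codimension at most four and $\dim[\mathfrak m,\mathfrak m]\leq5$.*

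*Proof.* The generic orbit has dimension $n-i\leq N$, so
$$n\leq2i+7.\tag{4.1}$$
The proof consists of six lemmas. The first two hold for any action with $i\geq4$. Such an action has cohomogeneity at most one by Lemma 2.1, and we use the notation of 2.4.

**Lemma 4.3.** *If $i\geq4$, one of the following holds.*

[a] *The cohomogeneity is one, and $\mathfrak g$ has a nilpotent ideal of codimension one.*

[b] *The action is transitive, and some $t\in\mathfrak h$ has only non-negative real eigenvalues on $\mathfrak g/\mathfrak h$. Its generalised null space $\mathfrak g_t\subset\mathfrak g$ either has dimension at most two, or lies in $\mathfrak h$ and embeds in $\mathfrak{gl}(\mathfrak a_{-1})$.*

[c] *There are $e\in L^{-1}$ and a non-zero $v\in L^0$ such that the elements $v_j=(\operatorname{ad}e)^jv$, $j\geq0$, generate an ideal $I$ of $K\otimes\mathfrak g$. The elements $v_0,\dots,v_{\rho-1}$ lie in an $i$-dimensional subalgebra $\mathfrak u$ of ad-nilpotent elements, where either*

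* *$\rho=i$, with $\mathfrak u=L^0$ if the cohomogeneity is one; or*
* *$\rho=i-1$, the action is transitive, and $\mathfrak g=I+\langle e,t,f\rangle$ with $\langle e,t,f\rangle\cong\mathfrak{sl}_2$. Here $[t,e]=-e$, the element $t$ normalises $\mathfrak u$, and $v$ is a highest weight vector with $t$-eigenvalue greater than $\rho-1$.*

*Proof.* In cohomogeneity one, $\mathfrak a_0$ maps $\mathfrak a_{-1}$ into the line given by $\mathfrak d(x)$, so it contains no non-zero scalar. In the transitive case, an element of $\mathfrak h$ acting as the identity on $\mathfrak a_{-1}$ has eigenvalue $-j$ on $\mathfrak a_j$, which gives [b]. We may therefore apply Lemma 2.3.

In its case 1, lift $e$ and $\nu_{d-1}$ to elements $e$ and $v$ of $L$, taking $e=\partial$ in cohomogeneity one. Then $L^0$ consists of ad-nilpotent elements and has basis $v_0,\dots,v_{d-1}$, while $L^{-1}$ has basis $e,v_0,\dots,v_d$. The subalgebra generated by the $v_j$ is normalised by $L^{-1}$, so it is an ideal. This gives [c] with $\rho=d=i$.

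In cases 2 and 3, lift $t$ to $L^0$. Its eigenvalues on $L$ are those on $\mathfrak a$:

| space | eigenvalues |
|---|---|
| $\mathfrak a_{-j}$, $j\geq2$ | $r\alpha+s\beta$ with $r,s\geq1$ |
| $\mathfrak a_{-1}$ | $\alpha,\ \beta$ |
| $\nu_j$ | $\beta-(j+1)\alpha$ |
| $t$ | $0$ |
| $f$, if present | $-\alpha$ |

In cohomogeneity one we have $\alpha=0$, and we scale so that $\beta=1$. After removing the zero eigenvalue on $L/(K\otimes\mathfrak g)$, zero is a simple eigenvalue and all others are positive integers. At a generic value of $x$, the generalised eigenspaces with positive eigenvalue span the ideal required in [a].

Let the action be transitive. If $t$ can be scaled so that $\alpha,\beta\geq0$, the table shows that zero has multiplicity at most two. This is [b].

Otherwise scale so that $\alpha=-1$. Then $\beta\notin(-\infty,0]$, and $d\geq2$. The eigenvalues $-1$, $0$ and $\beta+d$ are simple on $L^{-1}$. The eigenvalue $\beta+d+1$ does not occur on $\mathfrak h$, and in case 3 the eigenvalue $1$ is simple on $\mathfrak h$. So we may take eigenvectors $e\in L^{-1}$ and $v,f\in\mathfrak h$ with eigenvalues $-1$, $\beta+d$ and $1$. In case 3 they satisfy $[f,e]=t$, after scaling, and $[f,v]=0$. The number $\beta+d$ is then a highest weight, so $\beta$ is real and positive.

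Now $L^{-1}$ is spanned by $v_0,\dots,v_d$ together with $e$, $t$ and possibly $f$. The latter elements preserve the span of all the $v_j$. Hence the $v_j$ generate an ideal.

Finally, $\mathfrak h+\mathbb Cv_d$ is a subalgebra, because $\mathfrak a_0$ preserves the line $\mathbb Ca$. The eigenvalues of $t$ on it, apart from a simple zero, lie in an open half-plane whose boundary passes through $0$. The sum $\mathfrak u$ of their generalised eigenspaces is therefore an $i$-dimensional subalgebra of ad-nilpotent elements, and it contains $v_0,\dots,v_d$. This gives [c] with $\rho=d+1$. ∎

For a simple algebra $\mathfrak s$, fix a non-trivial module $E$ of least dimension. Let $k(\mathfrak s)$ be the largest dimension of the kernel on $E$ of a non-zero nilpotent element. Then $k\leq\dim E-1$, and $k\leq\dim E-2$ if $E$ is orthogonal. For $F_4$ we have $k=20$, because the maximum is attained on long root vectors, which have rank six on $E$.

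**Lemma 4.4.** *In case* [c], *let $\mathfrak s$ be a simple quotient of $\mathfrak g$ in which $v$ has non-zero image. If $\xi\in K\otimes E$ is non-zero and annihilated by $\mathfrak u$, then $\xi,e\xi,\dots,e^{\rho-1}\xi$ are independent and annihilated by $v$. In particular $\rho\leq k(\mathfrak s)$.*

*Proof.* The vector $ve^j\xi$ is a combination of the vectors $e^rv_{j-r}\xi$, so it vanishes for $j<\rho$. An $e$-stable subspace annihilated by $v$ is annihilated by all the $v_j$, hence by $\mathfrak s$, and so is zero. If the listed vectors were dependent, their span would be such a subspace. A vector $\xi$ exists by Engel's theorem. ∎

We now assume the hypotheses of Theorem 4.2.

**Lemma 4.5.** *Every simple quotient of $\mathfrak g$ has rank at most two.*

*Proof.* Suppose first that $\mathfrak g$ is simple of rank at least three. This part of the argument also applies when $N=2$. We have $n\geq15$, so $i\geq4$ by (4.1). Case [a] is impossible. So is [b], because $\mathfrak g_t$ contains a Cartan subalgebra.

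In case [c], Lemma 4.4 and (4.1) give $n\leq2k(\mathfrak g)+9$. This excludes the following algebras:

| $\mathfrak g$ | $n$ | upper bound for $2k+9$ |
|---|---|---|
| $\mathfrak{sl}_\mu$, $\mu\geq5$ | $\mu^2-1$ | $2\mu+7$ |
| $\mathfrak{sp}_\mu$, $\mu\geq6$ | $\mu(\mu+1)/2$ | $2\mu+7$ |
| $\mathfrak{so}_\mu$, $\mu\geq7$ | $\mu(\mu-1)/2$ | $2\mu+5$ |
| $F_4,\ E_6,\ E_7$ | $52,\ 78,\ 133$ | $49,\ 61,\ 119$ |

For $E_8$, the subalgebra $\mathfrak u$ has dimension at most 120, so (4.1) fails.

There remains $\mathfrak{sl}_4$, with $i=4$ and $\rho=3$. Choose $\xi$ in Lemma 4.4 to be an eigenvector of $t$. Then $\xi,e\xi,e^2\xi$ span $\ker v$, which is not $e$-stable, so $e^3\xi$ completes them to a basis. Since $v$ has $t$-eigenvalue greater than two, $ve^3\xi$ is a multiple of $\xi$. Thus $e$ and $v$ preserve the symplectic form whose only non-zero values on this basis are $(e^j\xi,e^{3-j}\xi)=(-1)^j$. The $v_j$ therefore lie in $\mathfrak{sp}_4$, although they generate $\mathfrak g$. This is a contradiction.

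Now let $\mathfrak s=\mathfrak g/\mathfrak k$ be any simple quotient of rank at least three. The isotropy algebra has a nilpotent ideal of codimension at most four, so it does not map onto $\mathfrak s$. Hence $\mathfrak s$ acts non-trivially on $M/\mathfrak k$, which forces $\dim M/\mathfrak k\geq2$. By Lemma 2.1, $M/\mathfrak k$ is a Monge structure of dimension $N-\dim\mathfrak k$. Since $\dim\mathfrak s\geq2(N-\dim\mathfrak k)-7$, the case already treated gives a contradiction. ∎

From now on $n\geq18$. Then $n-N\geq6$, and in particular $i\geq6$. Let $\mathfrak n$ be the nilradical of $\mathfrak g$.

**Lemma 4.6.** $\mathfrak n\cap\mathfrak h\neq0$.

*Proof.* Suppose otherwise. Then no non-zero ad-nilpotent element of $\mathfrak h$ lies in the radical $\mathfrak r$ of $\mathfrak g$. Case [a] is clearly impossible.

Consider case [b]. The algebra $L^1$ has dimension at least two and embeds in $\mathfrak g/\mathfrak r$ as an algebra of nilpotent elements. So $\mathfrak g/\mathfrak r$ has rank at least two. The image of $\mathfrak g_t$ in $\mathfrak g/\mathfrak r$ is reductive of the same rank.

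We claim that $\mathfrak g_t\cap\mathfrak r=0$. This is clear if $\dim\mathfrak g_t\leq2$. The only proper quotient of a subalgebra of $\mathfrak{gl}_2$ that is reductive of rank at least two is that of a Borel subalgebra by its nilpotent line. That line would lie in $\mathfrak n\cap\mathfrak h$, so the claim follows.

Thus $\mathfrak g/\mathfrak r$ has rank two, and $t$ is invertible on $\mathfrak r$. It follows that $\mathfrak r=[\mathfrak g,\mathfrak r]=\mathfrak n$ and that $\mathfrak g$ is perfect. As $\mathfrak r$ embeds in $\mathfrak g/\mathfrak h$, the eigenvalues of $t$ on $\mathfrak r$ are positive. Their sum is zero because $\mathfrak g$ is perfect. Hence $\mathfrak r=0$ and $n\leq14$, a contradiction.

In case [c], $v$ has non-zero image in some simple quotient $\mathfrak s$, and $\rho\geq i-1\geq5$. For $A_1,A_2,B_2,G_2$ we have $k\leq1,2,3,5$ respectively. By Lemmas 4.4 and 4.5, $\mathfrak s$ has type $G_2$, $\rho=5$ and $i=6$.

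By (4.1), the kernel $\mathfrak k$ of $\mathfrak g\to\mathfrak s$ has dimension at most five. A Levi copy of $\mathfrak s$ therefore acts trivially on it, and $\mathfrak g=\mathfrak s\times\mathfrak k$. The $v_j$ span an irreducible $\langle e,t,f\rangle$-module of dimension greater than nine, whose projection to $\mathfrak k$ must vanish. So $I\subset\mathfrak s$, and $n\leq14+3=17$. This is again a contradiction. ∎

**Lemma 4.7.** *The algebra $\mathfrak g$ has a nilpotent ideal $\mathfrak m$ of cohomogeneity one and codimension $\varepsilon\leq4$. If $\varepsilon=4$, a Levi factor of $\mathfrak g$ is $\mathfrak{sl}_2$ and acts faithfully on the curve $M/\mathfrak m$.*

*Proof.* If $\mathfrak n$ is intransitive, put $\mathfrak m_0=\mathfrak n$. Otherwise put $\mathfrak m_0=[\mathfrak n,\mathfrak n]+\mathfrak n\cap\mathfrak h$. In the second case $\mathfrak m_0$ is an ideal of $\mathfrak g=\mathfrak n+\mathfrak h$. It is proper in $\mathfrak n$ and contains the isotropy algebra of $\mathfrak n$, so it is intransitive. In both cases $\mathfrak m_0$ has cohomogeneity one, by Lemmas 2.1 and 4.6.

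Let $\mathfrak k$ be the kernel of the action of $\mathfrak g$ on the curve $M/\mathfrak m_0$. It has codimension at most three and the same orbits as $\mathfrak m_0$. Its isotropy algebra $\mathfrak h'$ has dimension at least $n-N-2\geq4$.

Apply Lemma 4.3 to $\mathfrak k$. Either $\mathfrak k$ has a nilpotent ideal of codimension one, or $\mathfrak h'$ consists of ad-nilpotent elements of $\mathfrak k$. In the latter case $\mathfrak k=\mathfrak m_0+\mathfrak h'$ is solvable and equals its own nilradical. In both cases we take $\mathfrak m$ to be the nilradical of $\mathfrak k$. ∎

By Proposition 3.3, $M=M(\mathfrak m,v,\kappa)$ with $\kappa=n-\varepsilon-N+2$. The inequalities $n-N\geq6$ and $n\geq2N-7$ become
$$\kappa\geq8-\varepsilon\geq4,\qquad \dim\mathfrak m\leq2\kappa+3+\varepsilon.\tag{4.2}$$

**Lemma 4.8.** *We have $[\mathfrak m,[\mathfrak m,\mathfrak m]]=0$ and $\dim[\mathfrak m,\mathfrak m]\leq5$. If $\mathfrak m$ is not abelian, then $w\geq2\kappa$.*

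*Proof.* Let $\mathfrak m^j$ be the lower central series, and put $Z=\mathfrak m^2/\mathfrak m^3$. We may assume $Z\neq0$. Write $v_j$ for the image of $v^{(j)}$ in $W$.

Let $\omega$ be a non-zero alternating bilinear map on $W$, possibly vector valued, which factors through the bracket $\Lambda^2W\to Z$. Let $k$ be least such that $\omega(v_{k-1},v_k)\not\equiv0$. Differentiation and induction on $r+s$ give
$$\omega(v_r,v_s)=0\quad(r+s<2k-1),\qquad \omega(v_r,v_s)=\pm\,\omega(v_{k-1},v_k)\quad(r+s=2k-1).\tag{4.3}$$
The same induction shows that $k$ exists, since the $v_j$ span $W$. We have $k\geq\kappa$.

For scalar $\omega$, the matrix $\omega(v_r,v_s)$, $0\leq r,s<2k$, is invertible by (4.3). So every non-zero element of $Z^*\subset\Lambda^2W^*$ has rank at least $2\kappa$, and $w=2\kappa+j$ with $j\geq0$. The skew forms of rank less than $2\kappa$ form a cone of codimension $\binom{j+2}2$. This cone meets $Z^*$ only at zero, so
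$$\dim Z\leq\binom{j+2}2.\tag{4.4}$$

Suppose $\mathfrak m^3\neq0$. Choose a non-zero linear form $\lambda$ on $\mathfrak m^3/\mathfrak m^4$, and apply (4.3) to $\omega(p,q)=\lambda([[p,q],\cdot\,])\in W^*$. Put $\chi=\omega(v_{k-1},v_k)$. By the Jacobi identity and (4.3), $\langle\chi,v_r\rangle=0$ for $r\leq k-2$.

Let $r_0\geq k-1$ be least with $\langle\chi,v_{r_0}\rangle\not\equiv0$. Differentiating shows that the matrix $\langle\chi^{(s)},v_r\rangle$, $0\leq r,s\leq r_0$, is anti-triangular and invertible. So $\chi,\dots,\chi^{(r_0)}$ are independent. They lie in the span of the values of $\omega$, and hence $\dim Z\geq k\geq\kappa\geq4$.

By (4.4), $j\geq2$, so $\dim\mathfrak m\geq3\kappa+3$. With (4.2) this forces
$$\kappa=\varepsilon=4,\qquad w=10,\qquad \dim\mathfrak m^3=1.$$
The images of the $\mathfrak d(x)$ in $W$ form a $\mathfrak g$-equivariant family over the curve $M/\mathfrak m$. They are the osculating spaces of the projective curve $[v_0(x)]$ and determine it. So this curve is an orbit of highest weight lines for the $\mathfrak{sl}_2$ of Lemma 4.7. It spans $W$, which is therefore irreducible of dimension ten. Then $-1\in SL_2$ acts as $-1$ on $W$, and hence on the one-dimensional module $\mathfrak m^3$. This is impossible.

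Thus $\mathfrak m^3=0$. Finally, (4.2) gives $j+\dim Z\leq7$. Together with (4.4), this gives $\dim Z\leq5$. ∎

Theorem 4.2 is now proved. ∎

*Proof of Theorem 4.1.* Apply Theorem 4.2 to $M_1$. This gives the first assertion of [i]. If $m+l\geq19$, it also gives the ideal $\mathfrak m$ and the form of $M_1$.

Consider the action of $\mathfrak m$ on $M_2$. If it were transitive, then in the notation of 2.4 we would have $\mathfrak m=L^{-1}+[L^{-1},L^{-1}]$, because $\mathfrak m$ has step at most two. This would give $\dim M_2\leq3$, which is false.

If the cohomogeneity is one, Proposition 3.3 and (3.1) give (A).

Otherwise $\mathfrak m$ acts freely, and $S=M_2/\mathfrak m$ is a Monge structure, by Lemma 2.1. Its dimension is $4+\varepsilon-l\geq2$, so $l\leq6$. If $c>0$, then $w\geq2\kappa$ and $\dim\mathfrak m\geq14$ would give
$$l+3=w+c-\kappa+2\geq\tfrac12(\dim\mathfrak m+c)+2>9.$$
Hence $\mathfrak m$ is abelian. The bundle $\mathcal D_2$ is an invariant lift of the distribution on $S$ to the principal bundle $S\times\mathfrak m$, so it is given by equations $d\zeta=\theta$. This is (B).

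The converse follows from Proposition 3.1. The rest of [i], and [iii], are proved in Examples 4.1–4.3 below. ∎

Call a submersion between hyperbolic pairs an *integrable extension* if it maps $\mathcal V$ and $\mathcal V^{(1)}$ isomorphically onto their counterparts. Its *rank* is the dimension of its fibres. Integral surfaces lift along it by the Frobenius theorem.

**Corollary 4.9.** *Suppose that $m+l\geq19$ and $m,l\geq7$. Then the general solution of (1.1) is given by two arbitrary functions and at most ten quadratures. Moreover, there is a linear equation, integrable by Laplace's method, such that partial prolongations of (1.1) and of the linear equation have a common integrable extension, of ranks at most four and five respectively.*

*Proof.* We are in case (A). The map $M_1\times M_2\to R$ is an integrable extension, so the solutions are the images of products of integral curves. By (3.3), each curve depends on one arbitrary function and $c$ quadratures.

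Prolong the factors so that their orders $s,\tilde s$ in (3.3) are at least two and satisfy $s+\tilde s\geq w+3$. Then $(M_1\times M_2)/\mathfrak m$ is an integrable extension of rank $\varepsilon$ of a partial prolongation of $R$. It is also an integrable extension of rank $c$ of $(J^s\times J^{\tilde s})/W$.

A basis of $W$ acts on the two jet spaces by $(\varphi,\psi)\mapsto(\varphi+b_r(x),\psi+\tilde b_r(y))$, $1\leq r\leq w$. Choose $a\leq s-2$ and $b\leq\tilde s-2$, both non-negative, with $a+b=w-1$. The last quotient is then a partial prolongation of the equation with general solution
$$u=\det\begin{pmatrix}\varphi&\cdots&\varphi^{(a)}&\psi&\cdots&\psi^{(b)}\\ b_r&\cdots&b_r^{(a)}&\tilde b_r&\cdots&\tilde b_r^{(b)}\end{pmatrix}_{1\leq r\leq w}.$$
This is Darboux's formula for the linear equations whose Laplace sequence terminates in both directions [6]. ∎

**Remark 4.1.** Proposition 3.1 describes the equations with $m+l\leq18$ as well, in terms of Lie algebras of dimension at most 17. An explicit list would be very long. For example, every 7-dimensional Lie algebra with two generating planes gives an equation of orders $(4,4)$, the factors being two copies of the group.

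We finish with examples.

*Example 4.1.* The algebras $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{sp}_4$ act on $J^1(\mathbb C,\mathbb C)$ by contact transformations. The algebra $\mathfrak g_2$ acts on the 5-dimensional Monge structure $z'=(\varphi'')^2$, by [5]. In each case, prolong two copies until their dimensions are at least four and add up to $\dim\mathfrak g+7$. Proposition 3.1 gives equations with these Vessiot algebras, for which $m+l=4,9,11,15$ respectively.

*Example 4.2.* Under a principal subalgebra $\langle E,H,F\rangle$, the algebra $\mathfrak g_2$ is the sum of that subalgebra and an irreducible module with weight basis $u_{-5},\dots,u_5$. The elements $u_2,\dots,u_5$ span the root spaces of height at least two. Let $\mathfrak g=\mathfrak g_2\times\mathfrak{sl}_2$, and let $\hat E,\hat H,\hat F$ be the diagonal copies of $E,H,F$. Put
$$\mathfrak h=\langle u_2,u_3,u_4,u_5,\hat E,\hat H\rangle,\qquad \mathfrak d=\mathfrak h+\langle u_1,\hat F\rangle.$$
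Then $\mathfrak h$ is a solvable subalgebra and $[\mathfrak h,\mathfrak d]\subset\mathfrak d$. The algebra generated by $\mathfrak d$ contains all the $u_j$, hence $\mathfrak g_2$, and so equals $\mathfrak g$.

We obtain a homogeneous Monge structure with $N=11$ and $n=17$. Taking its prolongation for both factors gives an equation of orders $(9,9)$ with semisimple Vessiot algebra. So 19 cannot be lowered in Theorem 4.1, nor 18 in Theorem 4.2.

*Example 4.3.* Let $\mathfrak m=\mathrm{Sym}^{2\kappa+1}\mathbb C^2\oplus\mathrm{Sym}^4\mathbb C^2$, with the second summand central and the bracket given by the transvectant of order $2\kappa-1$. For $v(x)=(X+xY)^{2\kappa+1}$ we have
$$[v(x),v(y)]=(x-y)^{2\kappa-1}(X+xY)^2(X+yY)^2.$$
So $v,\dots,v^{(\kappa-1)}$ commute, and $M(\mathfrak m,v,\kappa)$ is a quadratic system of dimension $\kappa+9$ with $c=5$.

The algebra $\mathfrak{gl}_2$ acts on $\mathfrak m$ by derivations preserving the projective curve $[v]$. Hence $\mathfrak g=\mathfrak{gl}_2\ltimes\mathfrak m$, of dimension $2\kappa+11$, acts on this system. Two copies give an equation of orders $(\kappa+6,\kappa+6)$ for every $\kappa\geq1$. Any nilpotent ideal of $\mathfrak g$ of codimension at most four equals $\mathfrak m$, so the bound $c\leq5$ is attained.

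*Example 4.4.* For $s\geq2$, take both factors to be $z'=(\varphi^{(s)})^2$. For each polynomial $b$ of degree at most $2s-3$, the function $2b^{(s)}\varphi^{(s)}$ is a total derivative, so $b(x)\partial_\varphi$ lifts to a symmetry. These lifts and $\partial_z$ span an algebra of dimension $2s-1$. The quotient is an equation of orders $(s,s)$.

Here $\mathcal D^{(2)}$ is spanned by $\mathcal D$, $\partial_{\varphi_{s-1}}$, $\partial_{\varphi_{s-2}}$ and $\partial_z$. Suppose an element of the algebra vanishes at $p_2$ and takes its value in $\mathcal D^{(2)}$ at $p_1$. Its polynomial $b$ then has zeros of orders $s+1$ and $s-2$ at two distinct points, so the element is zero. Thus $\mathcal V_1^{(2)}$ has rank five, and by symmetry so does $\mathcal V_2^{(2)}$.

A Monge–Ampère equation is the prolongation of a splitting of the contact distribution on $J^1$, so for it both ranks are four. The equations of this example are therefore not contact equivalent to any Monge–Ampère equation, and in particular not to any equation $u_{xy}=f(x,y,u,u_x,u_y)$.
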